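\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wa}{\widetilde a}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title{On the constants in the combinatorial central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Bolthausen's Berry--Esseen inequality for Hoeffding's
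permutation statistic holds with the constant $2$. The smallest value
previously available appears to be $90$, and no value below $1.365$ is
possible. Our bound involves only truncated third moments, and it lowers the
constant $15.84$ in a theorem of Roos to $2.5$. We also prove that, as the
Lyapunov ratio tends to zero, the optimal constant tends to $\sqrt{2/\pi}$.
The proofs use characteristic functions. They rest on a differential identity
in which only two rows and two columns of the matrix are deleted, and on
moment inequalities for matrices with vanishing row and column sums.
\end{abstract}

\section{Introduction and main results}

For sums of independent random variables, the constant in the Berry--Esseen
inequality is known to lie between $0.4097$ and $0.5583$, see
\cite{Esseen,Shevtsova}. For sums along a random permutation, the known
constants are larger by two orders of magnitude. The purpose of this paper is
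to remove most of this gap and to find the asymptotically exact constant.

Let $n\ge2$ and $A=(a_{jr})\in\RR^{n\times n}$, let $\Pi$ be uniformly
distributed on the permutations of $\{1,\dots,n\}$, and put
$S_n=\sum_{j}a_{j\Pi(j)}$. With a dot denoting the average over an index, set
$\wa_{jr}=a_{jr}-a_{j\cdot}-a_{\cdot r}+a_{\cdot\cdot}$. By Hoeffding
\cite{Hoeffding}, $S_n$ has variance
$\sigma^2=\frac1{n-1}\sum_{j,r}\wa_{jr}^2$, which we suppose to be positive.
With $\Phi$ the standard normal distribution function, let
\[
\Delta=\sup_{x\in\RR}\Bigl|P\Bigl(\frac{S_n-\EE S_n}{\sigma}\le x\Bigr)
-\Phi(x)\Bigr|,\qquad L=\frac1{n\sigma^3}\sum_{j,r}|\wa_{jr}|^3 .
\]
Bolthausen \cite{Bolthausen} proved by Stein's method that
\begin{equation}\label{bolt}
\Delta\le C_0L
\end{equation}
with an absolute constant. From now on, $C_0$ denotes the smallest such
constant. Chen and Fang \cite{ChenFang}, who also allow random entries,
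obtained $C_0\le451$. Thanh \cite{Thanh} obtained $C_0\le90$ (see the account
in \cite{Roos}), and we know of no smaller value in the literature.

Stronger inequalities involve the truncated moments
\[
\widetilde\gamma(x)=\frac1{n-1}\sum_{j,r}\wa_{jr}^2\min\{1,|x\wa_{jr}|\},
\qquad
\gamma(x)=\frac1{n^2(n-1)}\sum_{j,k,r,s}b_{jkrs}^2\min\{1,|xb_{jkrs}|\},
\]
where $b_{jkrs}=a_{jr}+a_{ks}-a_{js}-a_{kr}$. Frolov \cite{Frolov} deduced
from \eqref{bolt} that
\begin{equation}\label{frolov}
\Delta\le\max\{1709,50C_0+6\}\,\frac{n-1}{n\sigma^2}\,
\widetilde\gamma\Bigl(\frac1\sigma\Bigr).
\end{equation}
Roos \cite[Theorem 1.1]{Roos} gave a proof of \eqref{bolt} by characteristic
functions. He showed that
\begin{equation}\label{roos}
\Delta\le\frac{C_1}{\sigma^2}\,\gamma\Bigl(\frac{C_2}{\sigma}\Bigr)
\end{equation}
with $(C_1,C_2)=(15.84,\,0.65)$, which gives
$\Delta\le164.6\,\frac{n}{n-1}L$. Our first result improves all these bounds
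for nonrandom matrices.

\begin{theorem}\label{T1}
We have
\begin{equation}\label{main}
\Delta\le\frac{2}{n\sigma^2}\sum_{j,r}\wa_{jr}^2
\min\Bigl\{2,\frac{|\wa_{jr}|}{\sigma}\Bigr\}\le 2L .
\end{equation}
Moreover, \eqref{roos} holds with $(C_1,C_2)=(2.5,\,0.65)$ and with
$(C_1,C_2)=(4,\,0.25)$.
\end{theorem}

The second result identifies the best constant for small $L$.

\begin{theorem}\label{T2}
There is an absolute constant $C$ such that
\begin{equation}\label{asym}
\Delta\le\sqrt{2/\pi}\;L+CL^{3/2}.
\end{equation}
The factor $\sqrt{2/\pi}=0.7978\ldots$ is optimal: there are matrices with
$L\to0$ and $\Delta/L\to\sqrt{2/\pi}$.
\end{theorem}

\begin{remark}\label{R1}
(a) If $n=2$, then $L=\frac14$ and $\Delta=\Phi(1)-\frac12$. Hence
\[
1.365<4\Phi(1)-2\le C_0\le2 .
\]
We do not determine $C_0$ exactly, nor do we compute the constant $C$ in
\eqref{asym}.

(b) If the minimum in $\gamma$ is bounded by its second argument, then
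\eqref{roos} depends only on $C_1C_2$. Theorem \ref{T1} lowers this product
from about $10.3$ to $1$.

(c) For independent summands, the asymptotically exact constant is
$(\sqrt{10}+3)/(6\sqrt{2\pi})=0.4097\ldots$, by Esseen \cite{Esseen} and
Chistyakov \cite{Chistyakov}, and it is attained by skew binomial laws. The
constant in Theorem \ref{T2} is almost twice as large. It is attained by
symmetric hypergeometric laws, whose distance to the normal law was computed
by Mattner and Schulz \cite{MS}.
\end{remark}

Taking $a_{jr}=c_r$ for $j\le m$ and $a_{jr}=0$ for $j>m$, we get an explicit
inequality of H\"oglund's type \cite{Hoglund}.

\begin{corollary}
Let $S_n$ be the sum of a simple random sample of size $m=pn$, drawn without
replacement from $c_1,\dots,c_n\in\RR$. If its variance $\sigma^2$ is
positive, then
\[
\Delta\le\frac{2p(1-p)\,(p^2+(1-p)^2)}{\sigma^3}
\sum_{r=1}^n|c_r-c_\cdot|^3 .
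\]
\end{corollary}

Our approach builds on that of Roos \cite{Roos}. From there we take the
symmetrization by transpositions and the bound \eqref{perm} for the modulus of
the characteristic function. The smoothing inequality and the function $q$
below are due to Prawitz \cite{P72,P73,P75}. The use of a differential
equation for the characteristic function goes back to Tikhomirov \cite{Tikh},
and Tyurin \cite{Tyurin} combined such an equation with Prawitz's inequality
for independent summands. Truncation was applied to \eqref{bolt} by Frolov
\cite{Frolov}. The new ingredients are Proposition \ref{Pid}, which avoids the
deletion of three and four rows and columns needed in \cite{Roos}, and the
moment inequalities in Lemmas \ref{Lmom} and \ref{Lskew}.

Section \ref{S2} derives Theorem \ref{T1} from estimates for the
characteristic function. The identity behind these estimates is given in
Section \ref{S3}, and the estimates are proved in Section \ref{S4}.
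Section \ref{S5} contains the proof of Theorem \ref{T2}. Three lemmas are
proved in Section \ref{S6}.

\section{Proof of Theorem \ref{T1}}\label{S2}

In all proofs we assume, as we may, that $a_{jr}=\wa_{jr}$ and $\sigma=1$. So
all row and column sums of $A$ vanish, and $\sum a_{jr}^2=n-1$. We write
$S=S_n$, $\varphi(t)=\EE\ee^{\ii tS}$, $g(t)=\ee^{-t^2/2}$ and
$R(t)=\varphi'(t)+t\varphi(t)$. Then
\begin{equation}\label{ode}
\varphi(t)-g(t)=g(t)\int_0^t\ee^{s^2/2}R(s)\dd s .
\end{equation}
For an array $F=(F_{jkrs})$ with all four indices in $\{1,\dots,n\}$, let
\[
\av F=\frac1{n^2(n-1)}\sum_{j,k,r,s}F_{jkrs},\qquad
\|F\|_p=\av{|F|^p}^{1/p}.
\]
Operations on arrays are entrywise. A matrix $(c_{jr})$ is regarded as an
array not depending on $k,s$. Thus $\av{a^2}=1$ and $\av{b^2}=4$. Put
\[
\lambda=\av{|a|^3}=\frac{n}{n-1}L,\qquad\delta=\av{|b|^3},\qquad
\alpha=\av{a^3}.
\]
The power mean inequality gives
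\begin{equation}\label{ell}
L\ge\ell_n:=\frac{(n-1)^{3/2}}{n^2},\qquad\text{that is,}\qquad
\lambda^2\ge\frac{n-1}{n^2}.
\end{equation}
For $n\ge4$, let
\[
\nu=\frac n{n-2},\qquad \rho_n=\frac{\nu^2}{\sqrt{2\nu^2-1}},\qquad
\varepsilon_n=\frac1n\sqrt{\frac{2(n-2)}{n-3}} .
\]
The sequences $\ell_n$, $\rho_n$ and $\varepsilon_n$ decrease for $n\ge4$.

The supremum $\kappa=\sup_{x>0}(\cos x-1+x^2/2)/x^3=0.09916\ldots$ is attained
at $x_0=3.9958\ldots$, see \cite{P73} or \cite[Lemma 2.1]{Roos}. Define
\[
q(x)=\tfrac12-\kappa x\ \text{ on }[0,x_0],\qquad
q(x)=\frac{1-\cos x}{x^2}\ \text{ on }[x_0,2\pi],\qquad
q(x)=0\ \text{ on }[2\pi,\infty).
\]
Note that $q(x)\ge\frac12-\frac x{10}$. The following proposition is proved in
Section \ref{S4}.

\begin{proposition}\label{Pcf}
Let $n\ge4$, $h\ge4\lambda$ and $t\ge0$. Then
\begin{align}
|\varphi(t)|&\le\exp(-t^2q(ht)/2),\label{cf1}\\
|R(t)|&\le\rho_n\lambda t^2\min\{1,\exp(2-t^2q(ht)/2)\}
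+\varepsilon_nt\min\{1,t\}.\label{cf2}
\end{align}
\end{proposition}

We use two general results, both restated in \cite[Lemmas 1 and 5]{KS}. First,
every law with mean $0$ and variance $1$ satisfies $\Delta<0.542$, see
\cite{BR}. Second, let
\[
K(u)=\frac{1-u}2+\frac\ii2\Bigl((1-u)\cot\pi u+\frac1\pi\Bigr),\qquad 0<u<1 .
\]
Prawitz's smoothing inequality \cite{P72} says that, for $0<\tau\le T$,
\begin{equation}\label{praw}
\begin{split}
\Delta\le{}&\frac2T\int_0^\tau\Bigl|K\Bigl(\frac tT\Bigr)\Bigr|\,
|\varphi(t)-g(t)|\dd t
+\frac2T\int_\tau^T\Bigl|K\Bigl(\frac tT\Bigr)\Bigr|\,|\varphi(t)|\dd t\\
&+\frac2T\int_0^\tau\Bigl|K\Bigl(\frac tT\Bigr)-\frac{\ii T}{2\pi t}\Bigr|
g(t)\dd t+\frac1\pi\int_\tau^\infty\frac{g(t)}t\dd t .
\end{split}
\end{equation}
The kernel satisfies the elementary bounds (see \cite{P75})
\begin{equation}\label{K1}
|K(u)|\le\frac{1.0253}{2\pi u}\le\frac{0.327}{2u}\quad(0<u<1),\qquad
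2\Bigl|K(u)-\frac{\ii}{2\pi u}\Bigr|\le1-u+\frac{\pi^2u^2}{18}
\quad(0<u\le\tfrac12).
\end{equation}
The next two lemmas are proved in Section \ref{S6}. The first one results from
inserting \eqref{cf1} into \eqref{praw}.

\begin{lemma}\label{Lsm}
Let $n\ge4$, $h\ge4\lambda$ and $0<\tau\le\pi/h$. Then
\[
\Delta\le M(h)+\frac{g(\tau)}{\pi\tau^2}
+0.327\Bigl(\int_0^\tau\frac{|\varphi(t)-g(t)|}{t}\dd t+I(h,\tau)\Bigr),
\]
where
\begin{align*}
M(h)&=0.1995h-0.0253h^2+0.0028h^3+0.087h^2\bigl(1-\ee^{-0.83/h^2}\bigr),\\
I(h,\tau)&=\int_\tau^{4/h}\exp\Bigl(-\frac{t^2}4+\frac{ht^3}{20}\Bigr)
\frac{\mathrm dt}t .
\end{align*}
\end{lemma}

For a matrix $c$, let $(Dc)_{jkrs}=c_{jr}+c_{ks}-c_{js}-c_{kr}$, so that
$b=Da$.

\begin{lemma}\label{Lsplit}
\textup{(a)} $\|Dc\|_p^p\le4\|c\|_p^p$ for every matrix $c$ and $1\le p\le2$.

\textup{(b)} Let $\eta>0$, $b'=b\,1_{\{|b|\le\eta\}}$ and $b''=b-b'$. There
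are matrices $a',a''$ with $a=a'+a''$ and $|a'|\le\eta$ such that, for
$p\in\{2,3\}$,
\[
4\|a'\|_p^p\le\|b'\|_p^p,\qquad4\|a''\|_p^p\le\|b''\|_p^p .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
In Steps 1 and 2 we prove $\Delta\le2L$. Suppose that $\Delta>2L$. Then
$L<0.271$. Remark \ref{R1}(a) excludes $n=2$, and
$\min\{\ell_3,\ell_9\}>0.271$, so $n\ge10$.

\smallskip
\emph{Step 1: reduction to $L<0.0765$.}
Let $\beta\ge\rho_n\lambda+\varepsilon_n$, so that $|R(s)|\le\beta s^2$. By
\eqref{ode}, integration by parts and Jensen's inequality,
\begin{equation}\label{crude}
|\varphi(t)-g(t)|\le\beta t\Bigl(1-\int_0^1\ee^{-t^2(1-u^2)/2}\dd u\Bigr)
\le\beta t\,(1-\ee^{-t^2/3}).
\end{equation}
This holds whenever $n\ge4$. Since
$\int_0^{5/2}(1-\ee^{-t^2/3})\dd t<1.029$, Lemma \ref{Lsm} with $\tau=5/2$
gives
\begin{equation}\label{B}
\Delta\le B:=M(h)+0.0023+0.337\beta+0.327\,I(h,5/2)
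\qquad\text{if }4\lambda\le h\le1.25 .
\end{equation}
Suppose we know that $L<L^*$. Then \eqref{ell} gives a bound $n\ge n^*$, and
hence $\lambda\le\lambda^*:=n^*L^*/(n^*-1)$. We apply \eqref{B} with
$h\ge4\lambda^*$ and $\beta\ge\rho_{n^*}\lambda^*+\varepsilon_{n^*}$. As
$\Delta>2L$, we obtain the new bound $L<B/2$. The table records nine such
steps. Its last three columns are upper bounds.
\[
\begin{array}{l|r|c|c|c|c|c}
\ L^*&n^*&h&\beta&M(h)&I(h,5/2)&B\\\hline
0.271 &10 &1.21&0.474&0.2645&0.154&0.478\\
0.239 &15 &1.03&0.363&0.2319&0.195&0.421\\
0.2105&20 &0.89&0.299&0.2043&0.206&0.375\\
0.1875&26 &0.78&0.253&0.1810&0.197&0.334\\
0.167 &33 &0.69&0.217&0.1608&0.179&0.295\\
0.1475&43 &0.61&0.185&0.1419&0.156&0.258\\
0.129 &57 &0.53&0.157&0.1223&0.130&0.221\\
0.1105&79 &0.45&0.131&0.1023&0.107&0.184\\
0.092 &115&0.38&0.106&0.0849&0.091&0.153
\end{array}
\]
The entries for $I$ come from finite sums. With $\Psi=t^2/4-ht^3/20$, the
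integrand $f=\ee^{-\Psi}/t$ satisfies $f''/f=(\Psi')^2+\frac12+2t^{-2}>0$, so
the trapezoidal rule overestimates $I$. It suffices to use as nodes the point
$4/h$ and the multiples of $\frac12$ in $[\frac52,\frac4h]$.

The last row gives $L<0.0765$. Since $\ell_{160}>0.078$, it follows that
$n\ge161$ and $\lambda\le0.077$.

\smallskip
\emph{Step 2: small $L$.}
Now take $h=4\lambda\le0.308$ and $\tau=5/(3h)$. For $s\le\tau$ we have
$q(hs)\ge\frac13$. By \eqref{ode} and Fubini's theorem,
\[
\int_0^\tau\frac{|\varphi-g|}t\dd t\le\int_0^\tau\frac{|R(s)|}{s^2}k(s)\dd s,
\qquad
k(s)=s^2\ee^{s^2/2}\int_s^\infty\frac{g(t)}t\dd t
=\int_0^\infty\frac{s^2\ee^{-v}}{s^2+2v}\dd v .
\]
The last expression shows that $0\le1-k(s)\le2/s^2$ and
$\int_0^\infty(1-k(s))\dd s=(\pi/2)^{3/2}$. With $s_0=\sqrt{12}$, we get
\[
\int_0^\infty k(s)\min\{1,\ee^{2-s^2/6}\}\dd s
\le s_0-\Bigl(\frac\pi2\Bigr)^{3/2}+\frac2{s_0}+\frac3{s_0}<2.94 .
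\]
For $n\ge161$ we have $\rho_n\le1.001$ and, by \eqref{ell},
$\varepsilon_n\le1.43\lambda^2$. So \eqref{cf2} yields
\[
\frac1\lambda\int_0^\tau\frac{|\varphi-g|}t\dd t
\le2.943+1.43\lambda\Bigl(1+\log\frac5{12\lambda}\Bigr)\le3.24 .
\]
Since $x^2/4-x^3/20\ge25/54$ on $[\frac53,4]$, we also have
\[
\frac{0.327\,I(h,\tau)}\lambda
\le\frac{0.327\log2.4}{\lambda}\,\ee^{-25/(54h^2)}\le0.029,\qquad
\frac{g(\tau)}{\pi\tau^2\lambda}\le0.001,
\]
and $M(h)/\lambda\le0.798+0.252h\le0.876$. In each of these four estimates,
the last nonconstant expression increases with $\lambda$ and was evaluated at
$\lambda=0.077$. Lemma \ref{Lsm} now gives
$\Delta\le1.966\lambda\le1.966\cdot\frac{161}{160}L<2L$, a contradiction.
Hence $\Delta\le2L$ for every matrix.

\smallskip
\emph{Step 3: truncation.}
Let $u=a\,1_{\{|a|\le2\}}$, $v=a-u$, $L_1=\frac1n\sum|u_{jr}|^3$ and
$\Lambda=\frac1n\sum v_{jr}^2$. The first inequality in \eqref{main} reads
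$\Delta\le2L_1+4\Lambda$. We may assume that $v\ne0$ and
$L_1+2\Lambda<0.271$. Then $4/n<\Lambda<0.1355$, so $n\ge30$.

Put $\theta=\frac1n\sum|v_{jr}|\le\Lambda/2$ and
$e_{jr}=v_{j\cdot}+v_{\cdot r}-v_{\cdot\cdot}$. Then
$\widetilde u=a-\widetilde v=u+e$. Moreover, $|e_{jr}|\le2\theta$ and
$\frac1n\sum e_{jr}^2\le\sum_jv_{j\cdot}^2+\sum_rv_{\cdot r}^2\le2\theta^2$.
Therefore $\frac1n\sum|e_{jr}|^3\le4\theta^3\le(0.8\Lambda)^3$, and
Minkowski's inequality gives
\[
\Bigl(\frac1n\sum|\widetilde u_{jr}|^3\Bigr)^{1/3}\le w:=L_1^{1/3}+0.8\Lambda
\le(0.271-2\Lambda)^{1/3}+0.8\Lambda\le0.648 .
\]
The statistic $S'=\sum_ju_{j\Pi(j)}$ satisfies $P(S'\ne S)\le\Lambda/4$ and
$|\EE S'|\le\Lambda/2$. The map $v\mapsto\widetilde v$ is an orthogonal
projection fixing $a$, so the variance of $S'$ is
\[
\sigma_1^2=1-\frac{\sum v_{jr}^2+\sum e_{jr}^2}{n-1}
\ge1-\frac{30}{29}\Bigl(\Lambda+\frac{\Lambda^2}2\Bigr)\ge1-1.105\Lambda .
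\]
By convexity, $1\le\sigma_1^{-3}\le1+2.04\Lambda$. We apply $\Delta\le2L$ to
$S'$ and compare the two normal laws. This gives
\begin{align*}
\Delta&\le\frac{2w^3}{\sigma_1^3}+\frac\Lambda4+\frac{|\EE S'|}{\sqrt{2\pi}}
+\frac{\log(1/\sigma_1)}{\sqrt{2\pi\ee}}
\le2w^3(1+2.04\Lambda)+0.62\Lambda\\
&\le2L_1+(4.8w^2+4.08w^3+0.62)\Lambda\le2L_1+3.75\Lambda ,
\end{align*}
where we used $w^3-L_1\le3w^2\cdot0.8\Lambda$. This proves \eqref{main}.

\smallskip
\emph{Step 4: proof of \eqref{roos}.}
For both pairs $(C_1,C_2)$ in the theorem, the convex function
$2C_1C_2y^3+C_1(1-y)^2$ is at least $1$ on $[0,1]$. To see this, take its
tangent at $y=\frac12$ for the first pair and at $y=\frac23$ for the second.
Apply Lemma \ref{Lsplit}(b) with $\eta=1/C_2$. With $z=|a'|+|a''|\ge|a|$ and
$y=|a'|/z$, we get
\[
a^2\min\{1,|a|/2\}\le z^2\min\{1,z/2\}\le C_1C_2|a'|^3+C_1(a'')^2 .
\]
Hence, by \eqref{main},
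\[
\Delta\le4\av{a^2\min\{1,|a|/2\}}\le C_1C_2\av{|b'|^3}+C_1\av{(b'')^2}
=C_1\gamma(C_2).\qedhere
\]
\end{proof}

\section{An identity for the characteristic function}\label{S3}

Let $n\ge4$. For $j\ne k$ and $r\ne s$, let $\varphi_{jkrs}$ be the
characteristic function of the permutation statistic of the matrix obtained
from $A$ by deleting the rows $j,k$ and the columns $r,s$. Set
$\varphi_{jkrs}=0$ if $j=k$ or $r=s$. For fixed $t$, define the arrays
\[
\omega_{jkrs}=\ee^{\ii t(a_{jr}+a_{ks}+a_{js}+a_{kr})/2},\qquad
\psi_{jkrs}=\omega_{jkrs}\,\varphi_{jkrs}(t),\qquad d=D(a^2).
\]
Further, let
\[
\chi_0(y)=\frac{\sin y}y=\int_0^1\cos(yu)\dd u,\qquad
\chi_1(y)=\frac{\sin y-y\cos y}{y^2}=\int_0^1u\sin(yu)\dd u .
\]
Then $|\chi_0(y)|\le1$, $|\chi_0(y)-1|\le|y|$ and
$|\chi_1(y)|\le\min\{\frac12,|y|\}$.

\begin{proposition}\label{Pid}
There is a real random variable $W=W(\Pi)$ with $\EE W=0$ and
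$\EE W^2\le\varepsilon_n^2$ such that, for all $t\in\RR$,
\begin{equation}\label{id}
R(t)=-\frac{t^2}8\Bigl\langle\Bigl(b^3\chi_1\Bigl(\frac{tb}2\Bigr)
+\ii\nu\,bd\,\chi_0\Bigl(\frac{tb}2\Bigr)\Bigr)\psi\Bigr\rangle
-t\,\EE(W\ee^{\ii tS}).
\end{equation}
\end{proposition}

The proof uses the random variables
\[
V=\frac1{4n}\sum_{j,k}b_{jk\Pi(j)\Pi(k)}^2,\qquad Q=\sum_ja_{j\Pi(j)}^2 .
\]
Up to a factor, $V$ is the conditional mean square increment of $S$ under a
random transposition, a quantity familiar from Stein's method of exchangeable
pairs. We separate its linear part exactly.

\begin{lemma}\label{LV}
We have $V=1+\frac\nu2(Q-\EE Q)+W$, where $\EE W=0$ and
$\EE W^2\le\varepsilon_n^2$.
\end{lemma}

\begin{proof}
Let $X=(a_{j\Pi(k)})_{j,k}=AP$, where $P$ is the permutation matrix of $\Pi$.
In this proof, products of matrices are matrix products. Since the row and
column sums of $X$ vanish, expanding the squares in $V$ gives
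\begin{equation}\label{V1}
V=\frac Q2+\frac{n-1}{2n}+\frac Un,\qquad U=\frac{(\tr X)^2+\tr(X^2)}2 .
\end{equation}
Let $\HH$ be the space of real symmetric $n\times n$ matrices with vanishing
row sums, equipped with the trace inner product. This is the symmetric square
of $\mathbf 1^\perp\subset\RR^n$. Hence the operator
$\Gamma(X)\colon Y\mapsto XYX^\top$ on $\HH$ has trace $U$. Also
$\Gamma(X)=\Gamma(A)\Gamma(P)$, and the Hilbert--Schmidt norm satisfies
\[
\|\Gamma(A)\|_{\rm HS}^2=\tr\Gamma(A^\top A)
=\tfrac12\bigl((\tr A^\top A)^2+\tr((A^\top A)^2)\bigr)\le(n-1)^2 .
\]
Let $J$ be the orthogonal projection of $\RR^n$ onto $\mathbf 1^\perp$. The
space $\HH$ is the orthogonal sum of the $\Gamma(P)$-invariant subspaces
\[
\HH_0=\RR J,\qquad\HH_1=\{J\diag(u)J:u\perp\mathbf 1\},\qquad
\HH_2=\{Y\in\HH:Y_{jj}=0\text{ for all }j\}.
\]
Thus $U=U_0+U_1+U_2$, where $U_i$ is the trace of the compression of
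$\Gamma(X)$ to $\HH_i$.

For every permutation, $U_0=\tr(XX^\top)/(n-1)=1$. For $u,v\perp\mathbf 1$,
the inner product of $J\diag(u)J$ with $J\diag(v)J$ is $u^\top v/\nu$, and its
inner product with $\Gamma(X)(J\diag(v)J)$ is $\sum_{j,k}u_jX_{jk}^2v_k$.
Summing over an orthonormal basis of $\mathbf 1^\perp$, we obtain
\[
U_1=\nu\Bigl(Q-\frac{n-1}n\Bigr)=\nu(Q-\EE Q).
\]
Finally, $\HH_2$ is the absolutely irreducible representation of the symmetric
group belonging to the partition $(n-2,2)$, and its dimension is $n(n-3)/2$,
see \cite{Sagan}. Let $\Gamma_2$ be the compression of $\Gamma(A)$ to $\HH_2$.
As the compression to $\HH_0$ equals $1$, we have
$\|\Gamma_2\|_{\rm HS}^2\le(n-1)^2-1$. Schur's orthogonality relations give
\[
\EE U_2=0,\qquad\EE U_2^2=\frac{\|\Gamma_2\|_{\rm HS}^2}{\dim\HH_2}
\le\frac{2(n-2)}{n-3}.
\]
Since $\frac12+\frac\nu n=\frac\nu2$, the claim follows from \eqref{V1} with
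$W=U_2/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pid}]
Given $\Pi(j)=r$ and $\Pi(k)=s$, where $j\neq k$, the conditional expectation
of $\ee^{\ii tS}$ is $(\ee^{\ii tb/2}\psi)_{jkrs}$. So, if the array $F$
vanishes whenever $j=k$ or $r=s$, then
\begin{equation}\label{cond}
\frac1n\sum_{j,k}\EE\bigl(F_{jk\Pi(j)\Pi(k)}\ee^{\ii tS}\bigr)
=\av{F\ee^{\ii tb/2}\psi}.
\end{equation}
For any matrix $c$ and $S_c=\sum_jc_{j\Pi(j)}$, we have
$\sum_{j,k}(Dc)_{jk\Pi(j)\Pi(k)}=2n(S_c-\EE S_c)$. Exchanging $r$ and $s$
preserves $\psi$ and changes the signs of $b$ and $d$. Hence \eqref{cond} with
$F=b$, $F=d$ and $F=b^2$ gives
\begin{gather*}
\varphi'(t)=-\tfrac12\av{b\sin(tb/2)\psi},\qquad
\EE\bigl((Q-\EE Q)\ee^{\ii tS}\bigr)=\tfrac\ii2\av{d\sin(tb/2)\psi},\\
\EE(V\ee^{\ii tS})=\tfrac14\av{b^2\cos(tb/2)\psi}.
\end{gather*}
By Lemma \ref{LV},
\[
\varphi(t)=\tfrac14\av{b^2\cos(tb/2)\psi}-\tfrac{\ii\nu}4\av{d\sin(tb/2)\psi}
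-\EE(W\ee^{\ii tS}).
\]
Multiplying by $t$ and adding $\varphi'(t)$, we obtain \eqref{id}.
\end{proof}

\section{Auxiliary results and the proof of Proposition \ref{Pcf}}\label{S4}

Consider the arrays $(x_1,x_2,x_3,x_4)=(a_{jr},a_{ks},-a_{js},-a_{kr})$, and
put $y_i=|x_i|$ and $N_p=\sum_iy_i^p$. Then $b=\sum_ix_i$ and
$d=x_1^2+x_2^2-x_3^2-x_4^2$. For every function $f$, every $m$, and $i\ne l$,
\begin{equation}\label{orth}
\av{f(x_m)x_ix_l}=0 .
\end{equation}
Indeed, one of $x_i,x_l$ carries an index that occurs in neither of the other
two factors, and the sum over this index vanishes. Let
\[
G=4N_3-N_1N_2=\sum_{i<l}(y_i-y_l)^2(y_i+y_l)\ge0 .
\]
By \eqref{orth}, $\av{bd}=4\alpha$ and $\av{b^2N_1}=\av{N_1N_2}$. Since
$\av{N_3}=4\lambda$, we get
\begin{equation}\label{gap}
\av{b^2N_1}+\av G=16\lambda .
\end{equation}
In particular $\delta\le16\lambda$, which also follows from
\cite[Lemma 1.1]{Roos}. The point of \eqref{gap} is that its second term
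controls $d$.

\begin{lemma}\label{Lmom}
For $n\ge4$, we have
$\av{|b|(b^4/4+\nu^2d^2)^{1/2}}\le8\rho_n\lambda$.
\end{lemma}

\begin{proof}
Write $d=(y_1-y_3)(y_1+y_3)+(y_2-y_4)(y_2+y_4)$. By the Cauchy--Schwarz
inequality,
\[
d^2\le N_1\bigl((y_1-y_3)^2(y_1+y_3)+(y_2-y_4)^2(y_2+y_4)\bigr).
\]
The same holds with $y_3$ and $y_4$ exchanged, so $2d^2\le N_1G$. Also
$b^4\le b^2N_1^2$. Put $z=\av{b^2N_1}$, and read $0/0$ as $0$. By the
Cauchy--Schwarz inequality and \eqref{gap}, the square of the left-hand side
in the lemma is at most
\[
z\Bigl\langle\frac{b^4/4+\nu^2d^2}{N_1}\Bigr\rangle
\le z\Bigl(\frac z4+\frac{\nu^2}2(16\lambda-z)\Bigr)
\le\frac{64\nu^4\lambda^2}{2\nu^2-1},
\]
where the last step maximizes over $z$.
\end{proof}

Roos \cite[Lemma 4.2]{Roos} gives the following inequality, valid for every
real matrix of order $n\ge2$:
\begin{equation}\label{perm}
|\varphi(t)|\le\Bigl(\frac1{n^2(n-1)^2}\sum_{j\ne k}\sum_{r\ne s}
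\cos^2\frac{tb_{jkrs}}2\Bigr)^{\lfloor n/2\rfloor/2}.
\end{equation}
Part (a) of the next lemma is a variant of \cite[Lemma 4.3]{Roos}, and part
(b) is Prawitz's argument \cite{P73}.

\begin{lemma}\label{Lmod}
Let $n\ge4$ and $t\ge0$.

\textup{(a)} $|\varphi(t)|\le\exp(-\frac18\av{1-\cos tb})$ and
$|\psi|\le\min\{1,\exp(2-\frac18\av{1-\cos tb})\}$.

\textup{(b)} If $F\ne0$ is a real array and $h\ge\av{|F|^3}/\av{F^2}$, then
$\av{1-\cos tF}\ge t^2\av{F^2}\,q(ht)$.
\end{lemma}

\begin{proof}
(a) The first bound follows from \eqref{perm}, since
$\lfloor n/2\rfloor\ge(n-1)/2$ and $1-x\le\ee^{-x}$. Now fix two rows and two
columns. Let $\mathcal D$ be the set of quadruples with $j\ne k$ and $r\ne s$
that involve at least one of them. Then
\begin{equation}\label{del}
\av{1_{\mathcal D}}\le4\cdot\tfrac2n\,(n-1)<8 .
\end{equation}
We apply the first bound to the remaining matrix of order $n-2$. As
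$(n-2)^2(n-3)\le n^2(n-1)$, the modulus of its characteristic function is at
most
\[
\exp\bigl(-\tfrac18\av{(1-\cos tb)(1-1_{\mathcal D})}\bigr)
\le\exp\bigl(2-\tfrac18\av{1-\cos tb}\bigr).
\]

(b) The line $\frac12-\kappa x$ lies below $(1-\cos x)/x^2$ for $x>0$ and is
tangent to it at $x_0>5\pi/4$. The second derivative of $(1-\cos x)/x^2$ is
\[
x^{-4}\bigl(x^2\cos x-4x\sin x+6(1-\cos x)\bigr).
\]
On $[3\pi/2,2\pi]$ all three terms are nonnegative. On $[5\pi/4,3\pi/2]$ their
sum is at least $|\cos x|(6+4x-x^2)+6>0$. Hence $q$ is a convex nonincreasing
minorant of $(1-\cos x)/x^2$. It remains to apply Jensen's inequality with
weights proportional to $F^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcf}]
Since $h\ge4\lambda\ge\delta/4$, Lemma \ref{Lmod}(b) gives
$\av{1-\cos tb}\ge4t^2q(ht)$. So Lemma \ref{Lmod}(a) yields \eqref{cf1}, and
it bounds $|\psi|$ by the first minimum in \eqref{cf2}. The factor multiplying
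$\psi$ in \eqref{id} has real part $b^3\chi_1$ and imaginary part
$\nu bd\chi_0$, so its modulus is at most $|b|(b^4/4+\nu^2d^2)^{1/2}$. We
bound its average by Lemma \ref{Lmom}. Finally, $\EE W=0$ and
$|\ee^{\ii tS}-1|\le t|S|$ imply
$|\EE(W\ee^{\ii tS})|\le\varepsilon_n\min\{1,t\}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

Throughout this section, the constants implied by $O(\cdot)$ are absolute. As
in the independent case \cite{Esseen}, the leading error consists of a lattice
term and a skewness term.

\begin{proposition}\label{Ptwo}
We have
$\displaystyle\Delta\le\frac1{\sqrt{2\pi}}
\Bigl(\frac\delta8+\frac{|\alpha|}6\Bigr)+O(L^{3/2})$.
\end{proposition}

The inequality $\delta\le16\lambda$ can be an equality. Nevertheless, the
skewness can be added to its left-hand side, as we show in Section \ref{S6}.

\begin{lemma}\label{Lskew}
We have $\delta+\frac43|\alpha|\le16\lambda$.
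\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $L\le1$. By \eqref{ell}, $\lambda=L+O(L^3)$. Proposition
\ref{Ptwo} and Lemma \ref{Lskew} give
$\Delta\le2\lambda/\sqrt{2\pi}+O(L^{3/2})$, and \eqref{asym} follows.

For the optimality, let $n$ be divisible by $4$ and consider the matrix
$((-1)^{j+r})$. Then $L=\ell_n\sim n^{-1/2}$, and Stirling's formula gives
\[
\Delta\ge\frac12P(S_n=0)=\frac12\binom{n/2}{n/4}^2\Big/\binom n{n/2}
\sim\sqrt{\frac2{\pi n}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ptwo}]
We may assume that $L$ is smaller than a suitable absolute constant. By
\eqref{ell}, the numbers $1/n$, $\nu-1$ and $\varepsilon_n$ are $O(L^2)$. Let
$t\ge0$.

\smallskip
\emph{Step 1: the reduced matrices.}
Delete two rows $j,k$ and two columns $r,s$, and let $\mathcal D$ be as in
\eqref{del}. Since $|a|\le\sqrt n$, the reduced statistic has mean
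\[
\mu_0=\frac{a_{jr}+a_{ks}+a_{js}+a_{kr}}{n-2}=O(L).
\]
H\"older's inequality gives $\av{b^21_{\mathcal D}}\le2\delta^{2/3}$, so its
variance is
\[
\sigma_0^2=\frac{n^2(n-1)}{(n-2)^2(n-3)}
\Bigl(1-\frac14\av{b^21_{\mathcal D}}\Bigr)=1+O(L^{2/3}).
\]
Likewise, the quantity $\delta$ of the reduced matrix is $O(L)$. So is its
quantity $\lambda$, because Lemma \ref{Lsplit}(b) with large $\eta$ shows that
$4\lambda\le\delta$ for every matrix. By \eqref{crude}, applied to the
standardized reduced matrix,
$\varphi_{jkrs}(t)=\exp(\ii t\mu_0-\sigma_0^2t^2/2)+O(Lt)$. Hence
\begin{equation}\label{minor}
\varphi_{jkrs}(t)=g(t)+O(L^{2/3}(1+t))\qquad(j\ne k,\ r\ne s).
\end{equation}

\emph{Step 2: the main term of $R$.}
Apply Lemma \ref{Lsplit}(b) with $\eta=\sqrt L$. Put $\delta'=\av{|b'|^3}$,
$\delta''=\av{|b''|^3}$ and $d''=D((a'')^2)$, so that
$\delta=\delta'+\delta''$. Lemma \ref{Lsplit} gives
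$\|d''\|_{3/2}^{3/2}\le4\|a''\|_3^3\le\delta''$, and therefore
$\av{|b''d''|}\le\delta''$. Furthermore,
\[
bd-b''d''=b'd''+b\,D\bigl(a'(a+a'')\bigr).
\]
Here $|a'|,|b'|\le\eta$, while $a$, $a''$ and $b$ have $3$-norm $O(L^{1/3})$.
Hence $\|bd-b''d''\|_{3/2}=O(\eta L^{2/3})$. We also have
$|\omega\chi_0(tb/2)-1|\le\min\{2,tN_1\}$ and $\av{bd}=4\alpha$. It follows
that
\[
|\av{bd\,\omega\chi_0(tb/2)}|\le4|\alpha|+2\delta''+t\av{|bd-b''d''|N_1}
\le4|\alpha|+2\delta''+O(tL^{3/2}).
\]
The bounds on $\chi_1$ give
$\av{|b^3\chi_1(tb/2)|}\le\delta''/2+t\eta\delta'$. We insert these two
estimates and \eqref{minor} into \eqref{id}, and use
$\av{|b|^3+|bd|}=O(L)$. The result is
\[
|R(t)|\le t^2g(t)\Bigl(\frac{|\alpha|}2+\frac{5\delta''}{16}
+O(tL^{3/2})\Bigr)+O(L^{5/3}t^2(1+t)).
\]
By \eqref{ode},
\begin{equation}\label{edge}
|\varphi(t)-g(t)|\le t^3g(t)\Bigl(\frac{|\alpha|}6+\frac{5\delta''}{48}
+O(tL^{3/2})\Bigr)+O(L^{5/3}t^3(1+t)).
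\end{equation}

\emph{Step 3: smoothing.}
We have $4\ge\av{(b')^2}\ge4-\delta/\eta=4-O(\sqrt L)$. Put
\[
h=\frac{\delta'}{\av{(b')^2}}+L^2=\frac{\delta'}4+O(L^{3/2}),\qquad
T=\frac{2\pi}h,\qquad\tau=\log\frac1L\le\frac T2 .
\]
We bound the four terms in \eqref{praw}. By \eqref{K1},
$\frac2T|K(t/T)|\le\frac1{\pi t}+\frac1T$ for $t\le\tau$. Since
$\frac1\pi\int_0^\infty t^2g(t)\dd t=1/\sqrt{2\pi}$, inequality \eqref{edge}
shows that the first term is at most
\[
\frac1{\sqrt{2\pi}}\Bigl(\frac{|\alpha|}6+\frac{5\delta''}{48}\Bigr)
+O(L^{3/2}+L^{5/3}\tau^4).
\]
The third term is at most
$\sqrt{\pi/2}\,/T=\delta'/(8\sqrt{2\pi})+O(L^{3/2})$, and the fourth is
$O(L^2)$.

For the second term, note that $1-\cos tb\ge1-\cos tb'$. On $[0,2\pi]$, the
function $x^2q(x)$ is bounded below by a positive multiple of
$\min\{x,2\pi-x\}^2$. So Lemma \ref{Lmod} with $F=b'$ gives
\[
|\varphi(t)|\le\exp(-c\min\{t,T-t\}^2)\qquad(0\le t\le T)
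\]
with an absolute constant $c>0$. As $|K(u)|=O((1-u)/u)$, the second term is
$O(\ee^{-c\tau^2}+T^{-2})=O(L^2)$. Adding the four bounds and using
$\frac5{48}<\frac18$ completes the proof.
\end{proof}

\section{Remaining proofs}\label{S6}

\begin{proof}[Proof of Lemma \ref{Lsm}]
Use \eqref{praw} with $T=2\pi/h\ge2\tau$. The fourth term is at most
$g(\tau)/(\pi\tau^2)$. By \eqref{K1}, the first term is at most
$0.327\int_0^\tau|\varphi-g|\,t^{-1}\dd t$, and the third is at most
\[
\frac1T\int_0^\infty\Bigl(1-\frac tT+\frac{\pi^2t^2}{18T^2}\Bigr)g(t)\dd t
\le0.1995h-0.0253h^2+0.0028h^3 .
\]
The range of integration could be extended because the integrand is positive.
By \eqref{cf1} and \eqref{K1}, the interval $[\tau,4/h]$ contributes at most
$0.327\,I(h,\tau)$ to the second term.

On $[4/h,T]$, substitute $v=2\pi-ht\in[0,v_0]$, where $v_0=2\pi-4$. There
\[
\Bigl|K\Bigl(1-\frac v{2\pi}\Bigr)\Bigr|
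=\frac v{4\pi}\Bigl(1+\Bigl(\frac2v-\cot\frac v2\Bigr)^2\Bigr)^{1/2}
\le\frac{1.085\,v}{4\pi},\qquad1-\cos v\ge0.317v^2 .
\]
Both inequalities need only be checked at $v_0$, since $2/v-\cot(v/2)$ is
positive and increasing and $(1-\cos v)/v^2$ is decreasing. By \eqref{cf1},
this interval contributes at most
\[
\frac{1.085}{4\pi^2}\int_0^{v_0}v\exp\Bigl(-\frac{0.317v^2}{2h^2}\Bigr)\dd v
\le0.087h^2\bigl(1-\ee^{-0.83/h^2}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsplit}]
(a) For complex $c$, we have $\|Dc\|_1\le4\|c\|_1$ and
$\|Dc\|_2=2\|\widetilde c\|_2\le2\|c\|_2$. The Riesz--Thorin theorem gives the
claim.

(b) For an array $F$, put $F^\circ_{jr}=n^{-2}\sum_{k,s}F_{jkrs}$. Then
$b^\circ=a$. Let $a'=(b')^\circ$ and $a''=(b'')^\circ$, so that $a=a'+a''$ and
$|a'|\le\eta$. Each $F\in\{b',b''\}$ is antisymmetric in $(j,k)$ and in
$(r,s)$. Hence $4\av{F^\circ c}=\av{F\,Dc}$ for every matrix $c$. With
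$p'=p/(p-1)$, H\"older's inequality and (a) give
$|\av{F^\circ c}|\le4^{-1/p}\|F\|_p\|c\|_{p'}$. By duality,
$4\|F^\circ\|_p^p\le\|F\|_p^p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lskew}]
In the notation of Section \ref{S4}, let $\xi=(x_1-x_2)^2-(x_3-x_4)^2$. By
\eqref{orth}, all mixed monomials in $b\xi$ have average zero, so
$\av{b\xi}=4\alpha$. By \eqref{gap},
$16\lambda-\delta=\av{G+b^2(N_1-|b|)}$. It therefore suffices to prove that,
for all real $x_1,\dots,x_4$,
\begin{equation}\label{point}
|b\xi|\le3G+3b^2(N_1-|b|).
\end{equation}
By homogeneity, let $N_1=1$. Put
\[
u=y_1-y_2,\qquad v=y_3-y_4,\qquad p=y_3+y_4=\tfrac12+z,\qquad w=|b|\le1 .
\]
The Cauchy--Schwarz inequality gives $N_3\ge N_2^2$ and $N_2\ge\frac14$. Hence
\[
G\ge N_2(4N_2-1)\ge N_2-\tfrac14=z^2+\tfrac12(u^2+v^2).
\]
If $x_1x_2\ge0$ and $x_3x_4\ge0$, then $|b\xi|\le|u^2-v^2|\le2G$. If both
products are negative, then $w\le|u|+|v|$ and $|\xi|=2|z|$, so again
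$|b\xi|\le2z^2+u^2+v^2\le2G$.

In the remaining case we may assume, by symmetry, that $x_1,x_2,x_3\ge0>x_4$.
Then $\xi=u^2-p^2$ and $b=1-p+v$. If $u^2\ge p^2$, then
$|b\xi|\le u^2\le2G$. Otherwise $|b\xi|\le wp^2$, and \eqref{point} will
follow from
\begin{equation}\label{last}
wp^2\le3z^2+\tfrac32v^2+3w^2(1-w).
\end{equation}
If $w\ge\frac12$, we use $p\le1-w+|v|$. This gives
$p^2\le3(1-w)^2+\frac32v^2$, and \eqref{last} follows since $1-w\le w\le1$. If
$w\le\frac12$, we use $p^2\le\frac38+3z^2$ and
\[
z^2+v^2\ge\tfrac12(v-z)^2=\tfrac12\bigl(b-\tfrac12\bigr)^2
\ge\tfrac12\bigl(\tfrac12-w\bigr)^2 .
\]
The right-hand side of \eqref{last} then exceeds the left-hand side by at
least
\[
\tfrac34\bigl(\tfrac12-w\bigr)^2+\tfrac32w^2-\tfrac38w
=\tfrac94\bigl(w-\tfrac14\bigr)^2+\tfrac3{64}>0 .\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao.
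\emph{Normal Approximation and Asymptotic Expansions}. Wiley, New York, 1976.

\bibitem{Bolthausen} E.~Bolthausen. An estimate of the remainder in a
combinatorial central limit theorem.
\emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 379--386.

\bibitem{ChenFang} L.~H.~Y. Chen and X.~Fang. On the error bound in a
combinatorial central limit theorem. \emph{Bernoulli} 21 (2015), 335--359.

\bibitem{Chistyakov} G.~P. Chistyakov. A new asymptotic expansion and
asymptotically best constants in Lyapunov's theorem, I--III.
\emph{Theory Probab. Appl.} 46--47 (2002--2003).

\bibitem{Esseen} C.-G. Esseen. A moment inequality with an application to the
central limit theorem. \emph{Skand. Aktuarietidskr.} 39 (1956), 160--170.

\bibitem{Frolov} A.~N. Frolov. Esseen type bounds of the remainder in a
combinatorial CLT. \emph{J. Statist. Plann. Inference} 149 (2014), 90--97.

\bibitem{Hoeffding} W.~Hoeffding. A combinatorial central limit theorem.
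\emph{Ann. Math. Statist.} 22 (1951), 558--566.

\bibitem{Hoglund} T.~H\"oglund. Sampling from a finite population. A remainder
term estimate. \emph{Scand. J. Statist.} 5 (1978), 69--71.

\bibitem{KS} V.~Korolev and I.~Shevtsova. An improvement of the Berry--Esseen
inequality with applications to Poisson and mixed Poisson random sums.
arXiv:0912.2795.

\bibitem{MS} L.~Mattner and J.~Schulz. On normal approximations to symmetric
hypergeometric laws. \emph{Trans. Amer. Math. Soc.} 370 (2018), 727--748.

\bibitem{P72} H.~Prawitz. Limits for a distribution, if the characteristic
function is given in a finite domain.
\emph{Skand. Aktuarietidskr.} (1972), 138--154.

\bibitem{P73} H.~Prawitz. Ungleichungen f\"ur den absoluten Betrag einer
charakteristischen Funktion. \emph{Skand. Aktuarietidskr.} (1973), 11--16.

\bibitem{P75} H.~Prawitz. On the remainder in the central limit theorem. I.
\emph{Scand. Actuar. J.} (1975), 145--156.

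\bibitem{Roos} B.~Roos. On the accuracy in a combinatorial central limit
theorem: the characteristic function method.
\emph{Teor. Veroyatn. Primen.} 67 (2022), 150--175. Statement numbers refer to
arXiv:2004.11739 (April 2020).

\bibitem{Sagan} B.~E. Sagan. \emph{The Symmetric Group}, 2nd ed.
Springer, New York, 2001.

\bibitem{Shevtsova} I.~G. Shevtsova. On the absolute constants in the
Berry--Esseen inequality and its structural and nonuniform improvements.
\emph{Inform. Primen.} 7 (2013), 124--125.

\bibitem{Thanh} L.~V. Thanh. On the Berry--Esseen bound for a combinatorial
central limit theorem. Preprint, 2013.

\bibitem{Tikh} A.~N. Tikhomirov. On the convergence rate in the central limit
theorem for weakly dependent random variables.
\emph{Theory Probab. Appl.} 25 (1980), 790--809.

\bibitem{Tyurin} I.~S. Tyurin. New estimates of the convergence rate in the
Lyapunov theorem. arXiv:0912.0726.
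\end{thebibliography}}
\end{document}
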